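# The Torelli problem for logarithmic bundles of hypersurface arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two simple normal crossing arrangements of hypersurfaces of the same degree in $\mathbf P^n$ have isomorphic logarithmic bundles, for any number of components and without genericity assumptions. For at least two components of degree at least two, the Torelli property fails only for confocal Fermat hypersurfaces and for one family of three or four conics. The classification extends to mixed degrees when the components of least degree are not a single quadric or at most $n+2$ hyperplanes. We deduce that, in each $\mathbf P^n$, generic Torelli holds for all but finitely many multidegrees.

## 1. Introduction

We work over $\mathbf C$, with $n\ge2$. An *arrangement* is a simple normal crossing divisor $D=D_1+\dots+D_\ell$ in $\mathbf P^n$, where $D_i=\{f_i=0\}$ is smooth of degree $d_i$. It is *Torelli* if no other arrangement $D'$ satisfies $\Omega^1(\log D')\cong\Omega^1(\log D)$.

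### Known results

* For $\ell\ge n+3$ hyperplanes, two different arrangements with isomorphic bundles osculate a common rational normal curve. This is due to Dolgachev–Kapranov [DK] for $\ell\ge 2n+3$ and to Vallès [V] in general.
* One smooth hypersurface is Torelli if and only if its equation is not of Sebastiani–Thom type (Ueda–Yoshinaga [UY]).
* Angelini [A1] proved generic Torelli for $\ell\ge\binom{n+d}{d}+3$ hypersurfaces of degree $d$, and described the isomorphisms for pairs of quadrics.
* In [A2] she proved generic Torelli for mixed degrees when each degree $d$ that occurs does so at least $\binom{n+d}{d}+3$ times, and for four or more conics. She left the case of three conics open.

Other work treats singular divisors or other ambient varieties [BHM, DS, FM, HMPV].

### New results

A **confocal family** of degree $d\ge1$ consists, in suitable coordinates, of the hypersurfaces with equations
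$$F_t=\sum_{k=0}^n\frac{x_k^d}{t-\tau_k}\quad(t\ne\tau_0,\dots,\tau_n),\qquad F_\infty=\sum_{k=0}^n x_k^d,$$
where the $\tau_k$ are distinct. A Möbius change of $t$ only rescales coordinates and equations. For $d=1$ these hyperplanes, together with the coordinate hyperplanes, osculate a rational normal curve. Hence, for every $d$, any finite set of members is an arrangement.

For the second family, take distinct nonzero numbers $\alpha,\alpha'$ and three forms $w_i=\lambda_ix^2+\mu_iy^2$ such that
$$2(\lambda_i\mu_k+\lambda_k\mu_i)=\alpha\alpha'\qquad(i\ne k).\tag{R}$$
Put
$$f_i=z^2+\alpha xy+w_i,\qquad f_i'=z^2+\alpha'xy+w_i,\qquad f_0=z^2+(\alpha+\alpha')xy.$$
A **Richelot pair** is a pair of plane arrangements given by $\{f_1,f_2,f_3\}$ and $\{f'_1,f'_2,f'_3\}$, possibly with $f_0$ added to both. On the line $z=0$, the two triples of point pairs are related by Richelot's classical construction (see [D]). Both versions occur: take $w_k=\omega^kx^2+\omega^{-k}y^2$ with $\omega=e^{2\pi i/3}$, and $\alpha=4$, $\alpha'=-1/2$.

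**Theorem A.** *Let $D$ have at least two components, and let $d=\min d_i$. Assume that*

$(*)$ *$d\ge3$, or $d=2$ and $D$ contains at least two quadrics, or $d=1$ and $D$ contains at least $n+3$ hyperplanes.*

*Let $D'\neq D$ be any arrangement. Then $\Omega^1(\log D)\cong\Omega^1(\log D')$ if and only if one of the following holds:*

1. *$D$ and $D'$ consist of equally many members of one confocal family;*
2. *$n=2$ and $(D,D')$ is a Richelot pair.*

**Corollary B.**

1. *Every arrangement that satisfies $(*)$ and has components of two different degrees is Torelli.*
2. *An arrangement of $\ell\ge2$ hypersurfaces of degree $d\ge2$ is Torelli if and only if it is neither confocal nor a member of a Richelot pair.*
3. *A general arrangement of $\ell$ hypersurfaces of degree $d\ge2$ is Torelli, except when $d=2$ and $\ell\le2$. In particular, three general conics are Torelli.*

**Theorem C.** *A general arrangement of multidegree $(d_1,\dots,d_\ell)$ is Torelli whenever*
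$$\sum_{i=1}^\ell\left[\binom{n+d_i-2}{n-1}-1\right]\ge\frac{n(3n+7)}2.$$
*For each $n$, generic Torelli holds for all but finitely many multidegrees.*

Outside $(*)$ we prove only Theorem C, not a classification. An example in Section 7 shows that Theorem A is false if $(*)$ is dropped.

Instead of looking for unstable hypersurfaces, we turn an isomorphism of bundles into differential equations involving one linear vector field per component. The commutators of these fields act on the span of the equations with rank at most four, and this leads to the classification. We start from Ancona's presentation of the logarithmic bundle [A1]. The splitting in Lemma 1(b) is the mechanism behind the Sebastiani–Thom condition of [UY].

## 2. Linear vector fields

Angle brackets denote linear spans. We identify $M\in\operatorname{End}V$ with the vector field $(Mf)(x)=df_x(Mx)$, and write $A^*df$ for the form $v\mapsto df_x(Av)$.

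A family of forms is *transversal* if, at each $x\neq0$, those vanishing at $x$ have independent differentials. A form *splits* along a direct sum decomposition of $V$ if it is a sum of forms on the summands.

**Lemma 1.** *Let $f_1,\dots,f_\ell$ be transversal forms of degree $d\ge2$, where $\ell\ge 2$ and $\dim V\ge2$.*

(a) *If $Mf_1\in\langle f_1\rangle$, and either $d\ge3$ or $Mf_2\in\langle f_1,f_2\rangle$, then $M$ is scalar.*

(b) *If $A^*df_1$ and $A^*df_2$ are closed, then $A$ is semisimple. Every form $f$ with $A^*df$ closed then splits along the eigenspaces of $A$.*

(c) *If a nonscalar $M$ preserves $U=\langle f_1,\dots,f_\ell\rangle$, then $U$ is base point free.*

*Proof.* For $d=2$, choose coordinates with $f_1=\sum x_k^2$ and $f_2=\sum a_kx_k^2$, where the $a_k$ are distinct. The hypotheses of (a) and (b) force $M$ and $A$ to be diagonal, and $Mf_1\in\langle f_1\rangle$ then makes $M$ scalar.

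For $d\ge3$, the partials of $f_1$ form a regular sequence and have no linear syzygy. This gives (a).

Closedness of $A^*df$ means that the polarization of $f$ satisfies $f(Au,v,\dots)=f(u,Av,\dots)$. So $f$ splits along the generalized eigenspaces. If $(A-a)w=p\ne0$ and $(A-a)p=0$, then $f_1(p,p,\dots)=0$, which for $d\ge3$ makes $p$ a singular point. This proves (b).

In (c), a nonempty base locus $Z$ would be a smooth complete intersection of codimension $\ell\ge2$ preserved by $M$. If $\dim Z>0$, this is impossible, because such a variety has a finite group of projective automorphisms [B].

If $Z$ is finite, its points are eigenvectors of $M$ and span $V$. Thus $Z\subset\mathbf P(V_1)\cup\mathbf P(V_2)$ for a nontrivial decomposition $V=V_1\oplus V_2$. The ideal of $Z$ contains the space of quadrics $V_1^*V_2^*$, of dimension at least $\dim V-1=\ell$. So this space equals $U$. But its zero locus is infinite. ∎

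**Lemma 2.** *Let $U\subset\operatorname{Sym}^dV^*$ be base point free, with $d\ge2$, and let the linear vector field $N$ preserve $U$.*

(a) *The common zero set of $NU$ is $\ker N$.*

(b) *If a torus preserves $U$ and has a weight $\chi$ of multiplicity $m$ on $V^*$, then $d\chi$ has multiplicity at least $m$ on $U$. In particular, an eigenvalue $a$ of $N$ on $V$ gives an eigenvalue $da$ on $U$.*

(c) *If $N\neq0$ is nilpotent, then $N^dU\ne0$ and $\operatorname{rk}_UN\ge d\operatorname{rk}_VN$.*

(d) *If $\dim U=\dim V$, no nonzero nilpotent field preserves $U$. Hence the Lie algebra preserving $U$ is abelian.*

*Proof.* The evaluation map $\varepsilon:V\to U^*$ is finite and equivariant. If $NU$ vanishes at $x$, then $\varepsilon(e^{tN}x)$ is constant, so $Nx=0$. This is (a).

By finiteness, the image of an $m$-dimensional subspace spans at least $m$ dimensions. Applying this to weight spaces gives (b).

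For (c), let $X$ be the operator induced by $N$ on $U^*$, so that $e^{tX}\varepsilon(x)=\varepsilon(e^{tN}x)$. Comparing top coefficients in $t$ shows that
$$\varepsilon(\operatorname{im}N^j\cap\ker N)\subset\operatorname{im}X^{dj}\cap\ker X.$$
Now use the formula $\operatorname{rk}N=\sum_{j\ge1}\dim(\operatorname{im}N^j\cap\ker N)$, whose terms are nonincreasing, and the same formula for $X$.

In (d), a basis of $NU$ is a regular sequence. So (a) gives $\operatorname{rk}_UN=\operatorname{rk}_VN$, and (c) excludes nilpotents. A connected linear algebraic group without unipotent elements is a torus. ∎

## 3. The equations of an isomorphism

Write $\mathbf P^n=\mathbf P(V)$.

**Proposition 3.** *An isomorphism $\varphi:T(-\log D)\to T(-\log D')$ exists if and only if $D,D'$ have the same multidegree and there are*

* *$A\in GL(V)$ and $M_1,\dots,M_\ell\in\operatorname{End}V$,*
* *$B=(b_{ji})\in GL_\ell(\mathbf C)$,*
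* *an invertible matrix $C=(c_{ji})$ of forms of degrees $d_j-d_i$,*

*such that*
$$A^*df'_j=\sum_i c_{ji}\,df_i,\tag1$$
$$M_if'_j=b_{ji}f'_j-c_{ji}f_i,\tag2$$
$$A+\sum_i d_iM_i=I.\tag3$$
*Every $\varphi$ is induced by $\Phi=A+\sum_i M_ix\otimes d\log f_i$ for some such datum.*

*Proof.* By transversality, the map
$$V\otimes\mathcal O(1)\oplus\mathcal O^\ell\longrightarrow\bigoplus\mathcal O(d_i),\qquad(\theta,s)\mapsto(\theta f_i-s_if_i)_i,$$
is surjective. Its kernel $\mathcal A_D$ is isomorphic to $\mathcal O\oplus T(-\log D)$, where $\mathcal O$ is spanned by the Euler section $(x,(d_i))$. Since $n\ge2$, dualizing gives a free resolution over the polynomial ring $S$:
$$0\to\bigoplus S(-d_i)\to S(-1)^{n+1}\oplus S^\ell\to\Gamma_*(\mathcal A_D^\vee)\to0.$$
The minimal resolution determines the degrees $d_i\ge2$, and $c_1$ then determines the number of hyperplanes.

Each of these resolutions is the sum of a minimal resolution and a trivial complex. Since their terms agree for $D$ and $D'$, the map $\mathrm{id}\oplus\varphi$ extends to an isomorphism of the complexes. On the middle term it has the form
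$$(\theta,s)\mapsto\Big(A\theta+\sum s_iM_ix,\ Bs\Big),$$
and on $\bigoplus\mathcal O(d_i)$ it is a matrix $C$. Commutativity is (1) and (2), and preservation of the Euler section is (3). The converse follows by taking kernels. ∎

The inverse datum is $A^{-1},B^{-1},C^{-1}=(c'_{ij})$, with fields $M'_j=-A^{-1}\sum_i(B^{-1})_{ij}M_i$.

Adding scalars to the $M_i$ changes $B$ but not $\varphi$. If (3) is preserved, this amounts to composing with a unipotent automorphism, so $B$ stays invertible. We may also multiply the whole datum by a constant, which replaces $I$ in (3) by a scalar.

### Commutators

Let $N_{ik}=A^{-1}[M_i,M_k]$, where the bracket is that of vector fields. Applying (2) twice gives
$$[M_1,M_2]f'_j\equiv c_{j1}M_2f_1-c_{j2}M_1f_2$$
modulo the ideal $(f_1,f_2)$. By (1), the left side equals $\sum_i c_{ji}N_{12}f_i$. Since $C$ is invertible,
$$N_{12}f_1\equiv M_2f_1,\qquad N_{12}f_2\equiv-M_1f_2,\qquad N_{12}f_k\equiv0\quad(k\ne1,2)\tag4$$
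modulo $(f_1,f_2)$. The same holds for every pair of indices.

### Fixed and moving components

Call $D_i$ *fixed* if $M_i$ is scalar, and *moving* otherwise.

**Lemma 4.** *A fixed component $D_i$ equals some $D'_j$, and $c_{ki}=0$ for $k\neq j$. Under $(*)$, every component of degree greater than $d$ is fixed. If moreover $d\ge2$, every common component of $D$ and $D'$ is fixed.*

*Proof.* If $M_i$ is scalar, (2) gives $c_{ji}f_i\in\langle f'_j\rangle$ for all $j$, and some $c_{ji}$ is nonzero.

If $d_i>d$, then $M_i$ preserves every component of $D'$ of degree $d$. So it is scalar, by Lemma 1(a) or, for $d=1$, because the hyperplanes contain a projective frame.

If $d_i=d\ge2$ and $f_i=f'_j$, then $M_if'_k\in\langle f'_j,f'_k\rangle$ whenever $d_k=d$, including $k=j$. So Lemma 1(a) applies. ∎

Suppose $D\ne D'$. Number the components so that $f_i=f'_i$ for fixed $i$, and add scalars, preserving (3), so that $M_i=0$ for these $i$. Deleting fixed components then leaves a datum for the remaining ones, with the same $\Phi$.

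For a fixed component $\{F=0\}$, equations (1) and (2) give
$$(A-c)^*dF=\sum_{i\text{ moving}}h_i\,df_i,\qquad(\Phi-c)^*dF=F\sum_{i\text{ moving}}b_i\,d\log f_i,\tag5$$
with constants $c,b_i$ and forms $h_i$. In particular, viewing $\varphi$ as a rational endomorphism of $T_{\mathbf P^n}$, the function $\det(\varphi-c)$ vanishes along $F=0$.

## 4. The two families

**Proposition 5.** *Let $D\neq D'$ consist of equally many members of a confocal family. There is an isomorphism $\varphi$ such that, for every $c\in\mathbf C$, the function $\det(\varphi-c)$ is nonzero and its zero divisor consists of hyperplanes and members of the family.*

*Proof.* We may assume that all parameters are finite. Put $\Lambda=\operatorname{diag}(\tau_k)$. To replace $F_s$ by $F_{s'}$ while keeping the other components, take
$$A=(\Lambda-s')(\Lambda-s)^{-1},\qquad M=\tfrac{s-s'}{d}(s-\Lambda)^{-1},$$
where $M$ is the field attached to $F_s$ and the other fields are zero. Partial fractions give, for $t\ne s$,
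$$A^*dF_t=\frac{t-s'}{t-s}\,dF_t+\frac{s'-s}{t-s}\,dF_s,\qquad MF_t=\frac{s'-s}{t-s}(F_t-F_s).$$
These are (1) and (2), with $B=C$ invertible, and (3) holds too. Let $\varphi$ be the composite of such replacements $t_i\to t'_i$.

We compute its eigenvalues in Jacobi's elliptic coordinates. For general $x$, the polynomial $g_x(u)=F_u(x)\prod_k(u-\tau_k)$ has $n$ distinct roots $u_m$. The covectors $dF_{u_m}(x)$ are eigenvectors of each replacement, with the distinct eigenvalues $(u_m-s')/(u_m-s)$. With $R=\prod(u-t_i)$ and $R'=\prod(u-t'_i)$, we get
$$\det(\varphi-c)=\prod_m\frac{(R'-cR)(u_m)}{R(u_m)}.$$
The numerator is the resultant of $g_x$ and the nonzero binary form $R'-cR$. So it is a product of values of $g_x$ at points of $\mathbf P^1$. Each such value is a multiple of some $F_v$ or some $x_k^d$. ∎

**Proposition 6.** *The members of a Richelot pair have isomorphic logarithmic bundles.*

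*Proof.* The three conics have no common point, so the $w_i$ are affinely independent. Put $a=\alpha/\alpha'$, and define $s_i$ by $\sum s_iw_i=0$ and $\sum s_i=1-a$. Take
$$A=\operatorname{diag}(a,a,1),\quad b_{ji}=c_{ji}=a\delta_{ji}+s_i,\quad M_i=s_i\Big(\frac{x\partial_x+y\partial_y}2-\frac{\mu_iy\partial_x+\lambda_ix\partial_y}{\alpha'}\Big).\tag6$$
Then $\det C=a^2$, and (1) and (3) are immediate. Moreover,
$$M_if'_j=s_i\Big(w_j-w_i+\Big(\alpha'-\frac{2(\lambda_i\mu_j+\lambda_j\mu_i)}{\alpha'}\Big)xy\Big).$$
For $j\ne i$, this is $s_i(f'_j-f_i)$ by (R). The relation $\sum s_kw_k=0$ and (R) give $4s_i\lambda_i\mu_i=-\alpha\alpha'(1-a-s_i)$. So for $j=i$ it is $(a+s_i)(f'_i-f_i)$. This proves (2).

Finally, with $h_i=(1+a)s_i$,
$$A^*df_0=a^2df_0+\sum h_i\,df_i,\qquad M_if_0=h_i(f_0-f_i).$$
Thus $f_0$ can be added as a fixed component. ∎

## 5. Classification of the moving components

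In this section there are $\ell\ge2$ components, all moving and all of degree $d\ge2$. In particular $C$ is constant.

### 5.1. Splitting

By (1) and Lemma 1(b), there is a decomposition of $V$ along which all $f'_j$ split and on whose summands $A$ is scalar. Choose one with as many summands as possible. By (1), the $f_i$ split too. Both families restrict to transversal families on each summand.

Each $M_i$ preserves the summands. Indeed, $M_if'_j$ splits by (2), so the off-diagonal block part of $M_i$ kills every $f'_j$. That part is zero by Lemma 1(a).

On a summand where $A=a$, we have $af'_j=\sum_i c_{ji}f_i$. Substituting in (2) gives
$$M_2f_1=\sum_{j,k}c'_{1j}b_{j2}c_{jk}f_k,$$
and the coefficients do not depend on the summand. By (4), **every $N_{ik}$ preserves $U_V=\langle f_1,\dots,f_\ell\rangle$.**

**Proposition 7.** *Either all summands are lines, or $n=d=2$, $\ell=3$, and $V$ is the sum of a line and a plane on which the $M_i$ do not all commute.*

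If $\ell=d=2$, the proof of Lemma 1 shows that all summands are lines. So assume $\ell\ge3$ or $d\ge3$.

Fix a summand $W$ of dimension at least two. Restrict everything to $W$, and rescale so that $A=I$ there. Put
$$U=\langle f_i\rangle=\langle f'_j\rangle,\qquad r=\dim U,\qquad\mathfrak m=\langle I,M_1,\dots,M_\ell\rangle.$$
The space $\mathfrak m$ preserves $U$ and contains the $M'_j$. By maximality, $U$ does not split along any decomposition of $W$. Let $G\subset GL(W)$ be the identity component of the stabilizer of $U$.

### 5.2. Five facts

**(F1)** *Each column of $C$ or $C^{-1}$ has at most one zero, and none if $d\ge3$. On $W$, no $M_i$ is scalar and no $f_i$ is proportional to an $f'_j$. The space $U$ is base point free.*

If $c_{ji}=0$, then $M_i$ preserves $\langle f'_j\rangle$ on $V$. So the first claim follows from Lemma 1(a), and each column has at least two nonzero entries. If $M_i$ were scalar on $W$, two of the $f'_j$ would be proportional there. If $f_i\propto f'_j$ on $W$, then $M_i$ would be scalar on $W$, as in Lemma 4. The last claim is Lemma 1(c).

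**(F2)** *If $M_i$ and $M_k$ are proportional modulo scalars, with $i\neq k$, then $f'_j\in\langle f_i,f_k\rangle$ whenever $c_{ji}\neq0$.*

Indeed, (2) gives $0\ne c_{ji}f_i-\tau c_{jk}f_k\in\langle f'_j\rangle$ for some constant $\tau$.

**(F3)** *Suppose $e\in U^*$ satisfies $e(f_i)=\delta_{i1}$. If $u=\sum\rho_jf'_j$ and $e(\mathfrak mu)=0$, then $\rho_jc_{j1}=0$ for all $j$. In particular, the existence of $e$ implies $r=\ell$.*

We have $0=e(u)=\sum_j\rho_jc_{j1}$, and therefore $0=e(M_iu)=\sum_j\rho_jc_{j1}b_{ji}$ for all $i$. Now use that $B$ is invertible. For the last claim, take $u=0$ and use (F1).

**(F4)** *For general $u\in U$ we have $\mathfrak mu=U$. In particular $r\le\dim G$.*

The space $\mathfrak mf'_j$ contains $f_i$ whenever $c_{ji}\ne0$. So we are done if a row of $C$ has no zero. Otherwise $d=2$, $\ell\ge 3$, and some row has exactly one zero, say $c_{11}$.

Suppose the claim fails. Then $\mathfrak mf'_1=\langle f_2,\dots,f_\ell\rangle=\ker e$ is a hyperplane, with $e$ as in (F3), and $r=\ell\ge3$. Add a scalar to $M_1$ so that $M_1f'_1=0$. Then $M_1U\subset\ker e$, since otherwise $\mathfrak m(f'_1+\epsilon u)=U$ for suitable $u$ and small $\epsilon\neq0$.

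Applying $e$ to (2) gives $b_{k1}=1$ for $k\neq1$. Hence $M_1u\equiv u-e(u)f_1$ modulo $f'_1$, and the set of eigenvalues of $M_1$ on $U$ is $\{0,1\}$. By Lemma 2(b), its eigenvalues on $W$ lie in $\{0,\frac12\}$. But $M_1$ kills a nondegenerate quadric, so it is traceless. It is therefore nilpotent, a contradiction.

**(F5)** *For $N=N_{12}$ and $k\ge3$, we have $Nf_k\in\langle f_1,f_2\rangle$. Thus $\operatorname{rk}_UN\le4$, and equality implies $f_1,f_2\in NU$.*

This follows from (4), which gives $NU\subset\langle f_1,f_2,Nf_1,Nf_2\rangle$.

### 5.3. The fields do not commute on $W$

Suppose they do. By (F4), the image of $\mathfrak m$ in $\operatorname{End}U$ is its own commutant. So it is a commutative algebra, and $U$ is its regular module. By Lemma 2(b,c), it has no nonzero element of square zero. It is therefore spanned by idempotents of rank one.

By Lemma 2(a), the images of these idempotents are spanned by powers $x_k^d$ of linear forms. The $x_k$ are eigenvectors of $\mathfrak m$ with distinct characters, and they have no common zero. So they form a basis of $W^*$, and $U$ splits, a contradiction.

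We may thus assume $N=N_{12}\ne0$ on $W$. Lemma 2(d) gives $\ell\ge r>\dim W$.

### 5.4. The case $\dim W\ge4$ is impossible

Here $\{f_1=f_2=0\}\subset\mathbf P(W)$ is irreducible and contains no linear space of codimension two. Each nonzero member of $\langle f_1,f_2\rangle$ is smooth along this intersection. So it has isolated singularities and is irreducible.

Suppose $N$ is nilpotent. Then $\operatorname{rk}_WN\le2$ by Lemma 2(c). If this rank is two, then $\operatorname{rk}_UN=4$, so $f_1$ and $f_2$ vanish on $\ker N$, which is impossible. If it is one, then $Nf_3$ is a nonzero reducible member of $\langle f_1,f_2\rangle$, which is also impossible.

So the semisimple part $H$ of $N$ is nonzero, and $HU\subset NU$. Since $N$ is a commutator, $H$ lies in a Cartan subalgebra of a semisimple Levi subalgebra of $\operatorname{Lie}G$. Choose a root $\gamma$ with $\gamma(H)\ne0$.

By Lemma 2(b), the multiset of weights of $U$ consists of $d$ times the weights of $W^*$, together with some *extra* weights. The extra weights are Weyl invariant and sum to zero.

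If one extra weight is nonzero on $H$, then at least two are. Since $\operatorname{rk}_WH\ge2$, this forces $\operatorname{rk}_WH=2$ and $\operatorname{rk}_UH=4$. Then $f_1,f_2\in NU=HU$ vanish on $\ker H$, which is impossible.

So the extra weights vanish on the Weyl orbit of $H$, hence on the coroot $\gamma^\vee$. Therefore $\gamma^\vee$ has the same rank on $U$ as on $W$. Write $R_m=\operatorname{Sym}^m\mathbf C^2$, and decompose $W=\bigoplus R_m^{k_m}$ under the $\mathfrak{sl}_2$ of $\gamma$. Restricting $U$ to $R_m^{k_m}$ and using Lemma 2(b), we see that $U$ contains $R_{dm}^{k_m}$. Hence
$$\sum_{m\ge1}k_m\,dm\le\operatorname{rk}_U\gamma^\vee=\operatorname{rk}_W\gamma^\vee\le\sum_{m\ge1}k_m(m+1).$$
It follows that $d=2$, $W=R_1^k\oplus(\text{trivial})$ and $U=R_2^k\oplus(\text{trivial})$.

Since $U$ has no odd weights, it splits along this decomposition of $W$. So $W=R_1^k$. Also $2k\le\operatorname{rk}_UH\le4$, so $k=2$.

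Now $W=\mathbf C^2\otimes\mathbf C^2$, and the nontrivial part of $U$ is $R_2\otimes\Pi$ for a base point free pencil $\Pi$ of binary quadrics. Such a pencil is spanned by two squares. Since $U$ does not split, in suitable coordinates
$$U=\operatorname{Sym}^2\langle x_1,x_2\rangle\oplus\operatorname{Sym}^2\langle y_1,y_2\rangle\oplus\langle x_1y_2-x_2y_1\rangle.$$
The squares in $U$ lie in the first two summands. So $G$ preserves both planes and, up to scale, the pairing between them. Thus $\dim G=5<7=r$, contradicting (F4).

### 5.5. The case $\dim W=3$ is impossible

Here $\ell\ge r\ge4$.

**Step 1: $G$ is not solvable.** Suppose it is, and let $L\subset W$ be any invariant plane. We claim that $N|_L\ne0$.

Suppose $N|_L=0$. By Lemma 1(a), $Nf_3$ or $Nf_4$ is a nonzero member of $\langle f_1,f_2\rangle$, and it vanishes on $L$. So $f_1=\tau f_2$ on $L$. By transversality, $f_1|_L$ is reduced and coprime to $f_3|_L$ and $f_4|_L$.

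Choose $j$ with $c'_{1j}\ne\tau c'_{2j}$. Applying $M'_j$ to the relation gives $f'_j\propto f_1$ on $L$. So on $L$ the field $M'_j$ preserves $\langle f_1\rangle$ and the base point free pencil $\langle f_1,f_3\rangle$. It is scalar on $L$ by Lemma 1(a). Equation (2) for the inverse datum now forces $c'_{3j}=c'_{4j}=0$, contradicting (F1).

Thus $N|_L$ is nonzero, and it is nilpotent by solvability. So $U|_L=\operatorname{Sym}^dL^*$. By (F4) and solvability, this space has dimension at most three. Hence $d=2$.

The annihilator $U^\perp\subset\operatorname{Sym}^2W$ contains no element of rank one. There are three cases.

* If $r=6$, or if $r=5$ and $U^\perp$ is spanned by an element of rank three, then $G$ is not solvable.
* If $r=5$ and $U^\perp=\langle vw\rangle$, then $L=\langle v,w\rangle$ is invariant and $U|_L\ne\operatorname{Sym}^2L^*$.
* If $r=4$, use the classification of pencils of conics. A pencil with a smooth member and no double line has Segre symbol $[1,1,1]$, $[2,1]$ or $[3]$. Its stabilizer in $GL_3$ has dimension at most three, contradicting (F4). The only other pencil without a double line is $\langle vu,wu\rangle$, and then $U$ splits.

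Each case is a contradiction.

**Step 2: $U=\operatorname{Sym}^2W^*$.** The semisimple part of $G$ is $SL_3$, $SO_3$, or $SL_2$ acting on two coordinates $x,y$. For $SO_3$ we would have $\dim G=4<2d+1\le r$.

For $SL_2$, base point freeness gives $U\supset\operatorname{Sym}^d\langle x,y\rangle\oplus\langle z^d\rangle$. Since $U$ does not split, $r\ge d+4>5$. By (F4), $G$ is then not reductive. So its Lie algebra contains $\langle z\partial_x,z\partial_y\rangle$ or $\langle x\partial_z,y\partial_z\rangle$, and either forces $U=\operatorname{Sym}^dW^*$.

The same equality holds for $SL_3$. Finally, $r\le9$ gives $d=2$.

**Step 3: every $N_{ik}$ with $i\ne k$ is nonzero.** Suppose, after renumbering, that $[M_1,M_2]=0$. By (4), we can add scalars so that $M_2f_1=\beta f_2$ and $M_1f_2=\beta'f_1$. Comparing $M_1M_2f'_j$ with $M_2M_1f'_j$ gives
$$b_{j2}c_{j1}+\beta'c_{j2}=0,\qquad\beta c_{j1}+b_{j1}c_{j2}=0,\qquad M_1M_2f'_j=b_{j1}b_{j2}f'_j.$$
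If $c_{j1}=c_{j2}=0$, then $M_1,M_2$ are commuting elements of $\mathbf C\oplus\mathfrak{so}_3$. They are proportional modulo scalars, and (F2) gives $r\le3$, which is false.

So $b_{j1}b_{j2}=\beta\beta'$ for all $j$, and the operator $M_1M_2$ is scalar on all quadrics. This means that, for every $x$, the product $M_1x\cdot M_2x\in\operatorname{Sym}^2W$ is divisible by $x$. Hence $M_1$ or $M_2$ is scalar, a contradiction.

**Step 4: a trace identity.** Let $x_0,\dots,x_3$ represent the four points of $f_1=f_2=0$. No three are collinear. Let $E\subset\operatorname{Sym}^2W=U^*$ be the annihilator of $f_3,\dots,f_\ell$. Then $\dim E\le2$, and $x_m\cdot Nx_m\in E$ by (F5).

If $\dim E=2$, then $E$ contains the functional $e$ of (F3). As a symmetric matrix, $e$ is invertible. Indeed, a nonzero linear form $l$ in its kernel would satisfy $e(\mathfrak m\,l^2)=0$, making $l^2$ a multiple of some $f'_j$.

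Suppose $N$ has rank one, with image $\langle w\rangle$. At least two of the $x_m$ lie outside $\ker N$. So $E$ has dimension two and consists of multiples of $w$. This contradicts the invertibility of $e$.

An invertible traceless $N$ would have rank six on $U$. So $N$ has rank two on $W$, and hence rank four on $U$. By (F5), we may assume $\ker N=\langle x_0\rangle$. The kernel of $N$ on $\operatorname{Sym}^2W$ has dimension two and contains $x_0^2$. Therefore the elements $x_m\cdot Nx_m$, for $m=1,2,3$, span a plane, which is $E$. They satisfy a relation
$$\sum_{m=1}^3\kappa_m\,x_m\cdot Nx_m=0$$
with at least two $\kappa_m\ne0$.

In the basis $x_1,x_2,x_3$, this relation gives $\kappa_mN_{mm}=0$. Since $N$ is traceless, its diagonal is zero. Hence the matrix of $e$ has zero diagonal, as does that of every $f\in\langle f_1,f_2\rangle$. Any two symmetric $3\times3$ matrices with zero diagonal satisfy
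$$2\operatorname{tr}\big((ef)^2\big)=(\operatorname{tr}ef)^2.$$

This identity does not depend on the basis. By Step 3, it holds with the same $e$ for all $f\in\langle f_1,f_k\rangle$ and all $k$. Polarizing gives $2\operatorname{tr}(ef_1ef_k)=\operatorname{tr}(ef_1)\operatorname{tr}(ef_k)$. The $f_k$ span all quadrics and $e$ is invertible, so
$$2ef_1=\operatorname{tr}(ef_1)\,I.$$
Taking traces gives $\operatorname{tr}(ef_1)=0$, contradicting $e(f_1)=1$.

### 5.6. The case $\dim W=2$

The group $G$ is nonabelian, so it contains a nontrivial unipotent element. Thus $U=\operatorname{Sym}^dW^*$ by Lemma 2(c), and $d\le3$ by (F4). Let $m_i\in\mathfrak{sl}_2$ be the traceless part of $M_i$.

**Cubics.** Here $\ell\ge4$. By (F2) and (F4), the $m_i$ are distinct points of $\mathbf P(\mathfrak{sl}_2)$, not all collinear. One of them lies on three different joining lines. So some joining line, say $m_1m_2$, is not tangent to the conic of nilpotents.

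Then $N_{12}$ is semisimple and nonzero, hence invertible on $U$. By (F5), $\dim\langle f_3,\dots,f_\ell\rangle\le2$. So (F3) applies and gives $\ell=4$.

Thus restriction $U_V\to U$ is an isomorphism. The $N_{ik}$ span $\mathfrak{sl}_2$ on $W$, so they do not commute and they act irreducibly on $U_V$. Lemmas 1(c) and 2(d) give $\dim V<4$. Hence $V$ is the sum of $W$ and a line. Restriction to this line is a one-dimensional quotient of $U_V$, a contradiction.

**Quadrics.** Identify $U$ with $\mathfrak{sl}_2\cong\mathbf C^3$, so that $m_i$ acts by the cross product. A plane spanned by two coprime quadrics is nondegenerate for the scalar product. Suppose $\ell\ge4$.

We first show that any three $f'_j$ are independent. Otherwise, take a relation $\sum\rho_jf'_j=0$ among three of them, spanning a plane $\Pi$. The numbers $\sigma_i=\sum_j\rho_jc_{ji}$ give a nonzero relation among the $f_i$, so at least three are nonzero. For these $i$, applying $M_i$ to the first relation gives $f_i\in\Pi$. Hence $M_i\Pi\subset\Pi$ and $m_i\in\Pi^\perp$.

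Take $f'_j\notin\Pi$. By (F2), $c_{ji}=0$ for these $i$. So $f'_j$ is an eigenvector of $m_i$, and it spans $\Pi^\perp$. Since three of the $f_i$ lie in $\Pi$, the symmetric argument shows that some $f_k$ spans $\Pi^\perp$. This contradicts (F1). By symmetry, any three $f_i$ are independent as well.

By (2), every $f'_j$ lies on each of the conics
$$\det(m_i\times u,\,u,\,f_i)=(m_i\cdot u)(f_i\cdot u)-(m_i\cdot f_i)(u\cdot u)=0$$
in $\mathbf P(U)$. So these conics span at most a pencil. They are the images of the products $m_if_i\in\operatorname{Sym}^2U$ under a linear isomorphism. The products are not all proportional, so after renumbering they are spanned by $m_3f_3$ and $m_4f_4$.

Reducing modulo $\Pi=\langle f_3,f_4\rangle$ gives $m_1,m_2\in\Pi$. These two vectors are independent by (F2). Thus $N_{12}$ is a nonzero infinitesimal rotation of $\Pi$, and $N_{12}\Pi=\Pi$. This contradicts (F5).

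So $\ell=3$. A nonzero $N_{ik}$ preserves $U_V$, which is therefore base point free. Hence $\dim V=3$, and Proposition 7 is proved. ∎

## 6. Proof of Theorem A

Sufficiency is given by Propositions 5 and 6. For necessity, take a datum as in Section 3.

**Hyperplanes.** Let $d=1$. All nonlinear components are fixed, so the hyperplane parts of $D$ and $D'$ differ and have isomorphic bundles. By Vallès's theorem they lie in one confocal family. These bundles are stable [DK], so $\varphi$ is a multiple of the map of Proposition 5. By (5), there is no nonlinear component.

From now on let $d\ge2$.

**One moving component.** Let it be $f$, with $A^*df'=df$. Then $A$ is not scalar. Every other component $F$ satisfies $(A-c)^*dF=h\,df$. Since neither $F$ nor $f$ is a cone, $h\neq0$ and $A-c$ is invertible. As $dF$ vanishes only at the origin, $h$ is constant.

By Lemma 1(b), applied to $f'$ and $F$, the map $A$ is semisimple and the forms split along its eigenspaces. On each eigenspace, $F$ and $f$ are both proportional and transversal. So the eigenspaces are lines. With eigenvalues $a_k$ and suitable coordinates,
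$$f=\sum x_k^d,\qquad f'=\sum\frac{x_k^d}{a_k},\qquad F=h\sum\frac{x_k^d}{a_k-c}.$$
All components lie in one confocal family.

If at least two components move, apply Proposition 7 to the moving ones. There are two cases.

**All summands are lines.** The moving $f_i,f'_j$ are Fermat forms, and $M_i=\frac1d\operatorname{diag}(m_{i0},\dots,m_{in})$. No $c_{ji}$ vanishes, because a diagonal field preserving a smooth Fermat hypersurface is scalar.

Fix $i$, and scale coordinates so that $f_i=\sum x_k^d$. Then (2) reads
$$f'_j=c_{ji}\sum_k\frac{x_k^d}{b_{ji}-m_{ik}}.$$
The $m_{ik}$ are distinct, by transversality of $f'_1$ and $f'_2$. So $f_i$ and all the $f'_j$ lie in a confocal family.

This family does not depend on $i$. It consists of the smooth diagonal forms whose vector of reciprocal coefficients lies in the span of those of $f'_1$ and $f'_2$.

By Lemma 4 and (3), the logarithmic bundle of the moving part has only scalar automorphisms. So $\varphi$ is a multiple of the map of Proposition 5. By (5), the fixed components belong to the family too.

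**Three moving conics.** Write $V=W\oplus\mathbf Co$, with coordinates $x,y$ on $W$ and $o=(0,0,1)$. Normalize so that $A=\operatorname{diag}(a,a,1)$, $M_io=0$, and $z^2$ has coefficient one in all six conics. Evaluating at $o$ gives $B=C$, $\sum_ic_{ji}=1$ and $A+2\sum M_i=I$. Hence
$$N_{12}=N_{23}=N_{31}=:N\ne0.$$

By Lemma 2(d), $N$ is not nilpotent. So we may assume that it is a multiple of $x\partial_x-y\partial_y$. Since $N$ preserves $U_V$, we have $x^2,y^2\in U_V$. Together with (1), this gives
$$f_i=z^2+\alpha xy+w_i,\qquad f'_j=z^2+\alpha'xy+w'_j,$$
where $w_i,w'_j\in\langle x^2,y^2\rangle$, $\alpha=a\alpha'\neq0$, and the $w'_j$ are affinely independent.

As $\operatorname{tr}(NM_i)=0$, we can write $M_i=\frac{s_i}2(x\partial_x+y\partial_y)+m_i$, with $m_i\in\langle y\partial_x,x\partial_y\rangle$ and $\sum s_i=1-a$. The $\langle x^2,y^2\rangle$-part of (2) is
$$\alpha'm_i(xy)+s_iw_i=(c_{ji}-s_i)(w'_j-w_i).$$
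The left side does not depend on $j$, and the $w'_j$ are not collinear. So both sides vanish.

Since $\sum_i(c_{ji}-s_i)=a\neq0$, each $w'_j$ equals some $w_i$. Renumber so that $w'_j=w_j$. Then $c_{ji}=s_i$ for $j\ne i$, and $s_i\ne0$ by (F1). The datum is therefore (6). The $xy$-part of (2), for $j\ne i$, is now exactly (R).

It remains to show that a fixed component $F$ must be $f_0$. On the chart $z=1$,
$$\varphi=a+\sum M_i\otimes d\log f_i,$$
so $\varphi-a$ vanishes to order at least two at $o$. By (5), $F$ divides the sextic $P_c=f_1f_2f_3\det(\varphi-c)$, which is even in $z$.

This sextic is nonzero. Indeed, on $D_1\cap D_2$ it agrees with $P_0$, a nonzero multiple of $f'_1f'_2f'_3$. That intersection contains two points whose first coordinates are $(x,\pm y)$, with $xy\neq0$. At these points $f'_1f'_2f'_3=\delta^2(w_3-w_1\pm\delta)$, where $\delta=(\alpha'-\alpha)xy\ne0$. The two values are not both zero.

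We now distinguish three cases.

* If $\deg F=6$, then $\varphi-c$ maps $T(-\log(D_1+D_2+D_3))$ into $T(-\log F)$. Comparing determinants shows that it is an isomorphism. This contradicts Proposition 3.
* If $\deg F=5$, then $P_c=Fl$ with both factors even in $z$. Having odd degree, both vanish at $o$. Hence $c=a$. Then $P_c$ has multiplicity at least four at $o$, whereas $Fl$ has multiplicity two.
* Suppose $\deg F\le4$. Apply (4) to the datum and to its inverse, whose commutators are also nonzero multiples of $N$. We find that $NF$ vanishes on every $D_i\cap D_k$ and $D'_i\cap D'_k$, for $1\le i<k\le3$. It also vanishes at $o$. The equations $w_i=w_k$ define six distinct lines, and each contains five distinct points among these zeros. Hence $NF=0$.

In the last case $F\in\mathbf C[xy,z]$. Being irreducible and nonlinear, it is $z^2+\beta xy$ up to scale, with $\beta\neq0$. Choose $i$ with $w_i\ne0$. The form $M_iF=s_i\beta(xy-w_i/\alpha')$ lies in $\langle F,f_i\rangle$, so it is proportional to $F-f_i$. This gives $\beta=\alpha+\alpha'$, and Theorem A is proved. ∎

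*Proof of Corollary B.* Parts 1 and 2 are immediate. In part 3, the case $\ell=1$ is [UY]. A general form of degree at least three is not Fermat. Two transversal quadrics are confocal, and only finitely many projective transformations preserve both. So no projective involution preserves each of three general quadrics, whereas both exceptional families have such an involution. ∎

## 7. Arbitrary multidegrees

*Proof of Theorem C.* Let $D$ be general, and let $Y=\{g=0\}$ be any hyperplane or smooth quadric. We claim that every section of $T(-\log D)|_Y$ maps to zero in $T_{\mathbf P^n}|_Y$.

Suppose not. Since $H^1(T_{\mathbf P^n}(-Y))=0$, the image is the restriction of a linear field $M$ that is not scalar on the cone over $Y$. For each $D_i\ne Y$ there is then a scalar $b$ with
$$(M-bI)f_i\equiv0\pmod g.\tag7$$

A nonzero linear field has rank at least $\dim S_{e-1}$ on the space $S_e$ of forms of degree $e$. This is clear for scalars, and any other field degenerates to $x\partial_y$ under conjugation and scaling. It follows that, for fixed $Y,M,b$, equation (7) imposes at least $\binom{n+d_i-2}{n-1}$ linear conditions on $f_i$:

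* If $Y$ is a quadric, the rank modulo $g$ is at least $\dim S_{d_i-1}-\dim S_{d_i-2}$.
* If $Y$ is a hyperplane preserved by $M$, apply the bound on $Y$.
* If $Y$ is any other hyperplane, consider the multiples of $g$.

Letting $b$ vary loses at most one condition for each $i$. The pairs $(Y,M)$, with $M$ taken modulo scalars and up to scale, depend on at most
$$\frac{n(n+3)}2+n^2+2n-1=\frac{n(3n+7)}2-1$$
parameters. This is less than the number of conditions. If $Y$ is a component of $D$, we lose at most $n-1$ further conditions, but only the $n^2+2n-1$ parameters of $M$ remain. The claim follows.

Thus every map $\Omega^1(\log D)\to\mathcal O_Y$ kills $\Omega^1$. It is zero unless $Y$ is a component, in which case it is a multiple of the residue.

Now let $D'$ have an isomorphic bundle. Its residues, together with Proposition 3, show that $D$ and $D'$ have the same components of degree at most two. The common kernel of the residues along these components is the logarithmic bundle of the remaining ones. Those have degree at least three, and they agree by Theorem A or [UY].

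Finally, a general arrangement with at least $n+4$ hyperplanes is Torelli by Theorem A. Only finitely many multidegrees have at most $n+3$ hyperplanes and violate the inequality. ∎

**Example: a conic and a cubic.** Let
$$f_1=\tfrac12\big(2x^2-y^2-\tfrac13z^2\big),\qquad f_2=-\tfrac{10}3x^3+2x^2y+2xy^2-\tfrac43y^3+z^2(x-y),$$
$$f'_1=\tfrac12(2x^2+y^2+z^2),\qquad f'_2=2x^3-2x^2y+2xy^2+z^2(x+y).$$
Equations (1)–(3) hold with
$$A=\operatorname{diag}\big(1,-1,-\tfrac13\big),\qquad M_2=\tfrac23(y\partial_x-2x\partial_y),\qquad M_1=\tfrac12(I-A-3M_2),$$
$$B=\begin{pmatrix}1&0\\2&-\frac13\end{pmatrix},\qquad C=\begin{pmatrix}1&0\\8x-4y&1\end{pmatrix}.$$
The curves $f'_1,f'_2$ are smooth and meet in six distinct points, which lie over the roots of $y(4x^2-xy+y^2)$. Transversality is equivalent to surjectivity of the map in the proof of Proposition 3, so $f_1,f_2$ are transversal too. These two different arrangements of mixed degree have isomorphic logarithmic bundles. Thus $(*)$ cannot be dropped from Theorem A, even in the absence of hyperplanes.

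## References

[A1] E. Angelini, *Logarithmic bundles of hypersurface arrangements in $\mathbf P^n$*, Collect. Math. 65 (2014), 285–302.

[A2] E. Angelini, *Logarithmic bundles of multi-degree arrangements in $\mathbf P^n$*, Doc. Math. 20 (2015), 507–529.

[B] O. Benoist, *Séparation et propriété de Deligne–Mumford des champs de modules d'intersections complètes lisses*, arXiv:1111.1582.

[BHM] E. Ballico, S. Huh, F. Malaspina, *A Torelli type problem for logarithmic bundles over projective varieties*, Q. J. Math. 66 (2015), 417–436.

[D] I. Dolgachev, *Rational self-maps of moduli spaces*, arXiv:1710.03373.

[DK] I. Dolgachev, M. Kapranov, *Arrangements of hyperplanes and vector bundles on $\mathbf P^n$*, Duke Math. J. 71 (1993), 633–664.

[DS] A. Dimca, E. Sernesi, *Syzygies and logarithmic vector fields along plane curves*, arXiv:1401.6838.

[FM] D. Faenzi, S. Marchesi, *On stability of logarithmic tangent sheaves. Symmetric and generic determinants*, arXiv:2101.06946.

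[HMPV] S. Huh, S. Marchesi, J. Pons-Llopis, J. Vallès, *Generalized logarithmic sheaf on smooth projective surfaces*, arXiv:2302.07632.

[UY] K. Ueda, M. Yoshinaga, *Logarithmic vector fields along smooth divisors in projective spaces*, arXiv:0802.2133.

[V] J. Vallès, *Nombre maximal d'hyperplans instables pour un fibré de Steiner*, Math. Z. 233 (2000), 507–514.
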